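\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{thma}{Theorem A}

\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of Groves's theorem on subdirect products of metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Baumslag, Bridson, Holt and Miller \cite{bbhm} found that a fibre product of finitely presented metabelian groups may or may not be finitely presented, depending on how the two factors are matched. Groves \cite{groves} then showed that finite presentation is the usual outcome. He parametrised virtual subdirect products by a Grassmannian and proved that, under mild conditions, the exceptions lie in a proper subvariety. Mart\'inez-P\'erez \cite{mp} has since characterised the finitely presented normal fibre products of two arbitrary finitely presented groups, but we know of no other proof of Groves's theorem. The purpose of this note is to give a simpler one.

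The proof in \cite{groves} starts from the criterion of Bieri and Strebel \cite{bsval} for finite presentation. It then calls on three further results: the theorem of Bieri and Groves \cite{bg} that the complement of the Bieri-Strebel invariant is a polyhedron of known dimension; a formula for the image of this polyhedron under restriction to a subgroup; and their theorem that the tensor square of a tame module is finitely generated.

We keep the criterion and the outline of Groves's dimension count, but we need none of these three results. The reason is that the polyhedron never has to be described. If a subdirect product is not finitely presented, there are valuations belonging to two different factors which take opposite signs on it, and so vanish on the same elements of it. Each valuation vanishes on one of finitely many large subgroups of its own factor, and these subgroups tell us which subvariety to remove. Apart from the criterion, we use only textbook algebra.

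\section{Statement of results}

We use the notation of \cite{groves}. For a group $L$, write $L^*=\Hom(L,\mathbb R)$; its elements are the {\em characters} of $L$. The rank of an abelian group always means its torsion-free rank.

Let $G_1,\dots,G_n$ be finitely presented metabelian groups and let $G=G_1\times\dots\times G_n$. Put $A_i=G_i/G_i'$ and $m=\max_i\rank(A_i)$, and identify $G^*$ with $A_1^*\oplus\dots\oplus A_n^*$. A subgroup $S$ of $G$ is a {\em virtual subdirect product} if its image in each $G_i$ has finite index. The characters of $G$ that vanish on $S$ form a rational subspace $S^\circ$ of $G^*$. Its codimension, the {\em rank} of $S$, equals the rank of $SG'/G'$ and is at least $m$ for a virtual subdirect product.

Fix $k$ with $m\le k\le\dim G^*$. Let $\mathcal G_k$ be the Grassmannian of subspaces of codimension $k$ in $G^*$, and let $\mathcal G_k^*$ consist of those which meet every $A_i^*$ trivially. We check in the next section that $\mathcal G_k^*$ is a non-empty Zariski-open set, and that its rational points are exactly the subspaces $S^\circ$ for virtual subdirect products $S$ of rank $k$. A {\em subvariety} is a Zariski-closed subset, possibly reducible or empty.

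\begin{thma}[Groves \cite{groves}]
Suppose that at least one of the following holds:
\begin{enumerate}
\item $k\ge m+2$;
\item $G'$ has finite exponent.
\end{enumerate}
Then $\mathcal G_k^*$ has a proper subvariety $Z$, of smaller dimension, such that every virtual subdirect product $S$ of rank $k$ with $S^\circ\notin Z$ is finitely presented.
\end{thma}

The proof is in Section 5. It is followed by a remark on the bound for $k$.

\section{Grassmannians}

The variety $\mathcal G_k$ is irreducible (see \cite{harris}). So a finite union of proper subvarieties is proper and has smaller dimension.

\begin{lemma}\label{grass}
Given finitely many rational subspaces of $G^*$, each of dimension at most $k$, the points of $\mathcal G_k$ which meet at least one of them non-trivially form a proper subvariety.
\end{lemma}

\begin{proof}
It is enough to treat a single subspace $X$. We have $X\cap Y\ne0$ exactly when bases of $X$ and $Y$ are together dependent, and this is expressed by the vanishing of minors. It fails when $Y$ is a complement to a $k$-dimensional subspace containing $X$.
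\end{proof}

Applied to the $A_i^*$, the lemma shows that $\mathcal G_k^*$ is non-empty and Zariski-open. If $S$ is a virtual subdirect product of rank $k$, then no non-zero character of $G_i$ vanishes on the image of $S$, and so $S^\circ\in\mathcal G_k^*$. Conversely, given a rational point $Y$ of $\mathcal G_k^*$, let $S\ge G'$ be the common kernel of the characters in $Y$. Then $S^\circ=Y$. The quotient of $G_i$ by the image of $S$ is a finitely generated abelian group with no non-zero character, and so is finite.

\section{Bieri-Strebel invariants}

Throughout this section, $A$ is a finitely generated abelian group, written multiplicatively, and $M$ is a finitely generated $\mathbb ZA$-module. For $\chi\in A^*$, let $I_\chi\subseteq\mathbb ZA$ be the additive span of the elements $a\in A$ with $\chi(a)>0$. Note that $1+I_\chi$ is closed under multiplication.

\begin{defin}
A character $\chi$ belongs to $\Sigma_A(M)$ if some element of $1+I_\chi$ annihilates $M$. The module $M$ is {\em tame} if, for every non-zero $\chi\in A^*$, at least one of $\chi$ and $-\chi$ belongs to $\Sigma_A(M)$.
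\end{defin}

The criterion we need is \cite[Theorem A]{bsval}; this form of the definition is justified by \cite[Proposition 2.1]{bsval}.

\begin{thm}[Bieri and Strebel]\label{bs}
A finitely generated group which is an extension of $M$ by $A$ is finitely presented if and only if $M$ is tame.
\end{thm}

Valuations on fields are written additively, with $v(0)=\infty$, and may take values in any totally ordered abelian group. They are automatically non-negative on the integers. We use three standard facts; see \cite[Chapters 2 and 3]{ep}.

\begin{enumerate}
\item[(V1)] If a non-empty sum of non-zero elements is zero, then two of its terms have the same value.
\item[(V2)] (Chevalley) If $I$ is a proper ideal of a subring $R$ of a field, then some valuation on the field is non-negative on $R$ and positive on $I$.
\item[(V3)] If an element $t$ of a field $\Omega$ is transcendental over a subfield $E$, then some real-valued valuation on $\Omega$ is zero on $E^\times$ and non-zero at $t$. (Enlarge $E$ so that $t$ is a transcendence basis of $\Omega$ over $E$, and extend the $t$-adic valuation from $E(t)$. Its values remain rational.)
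\end{enumerate}

Since $\mathbb ZA$ is Noetherian, only finitely many primes $P$ are minimal over $\Ann_{\mathbb ZA}(M)$.

\begin{defin}
The {\em fields of $M$} are the fraction fields $F_P$ of the rings $\mathbb ZA/P$ for these primes $P$. A {\em valuation of $M$} is a valuation on one of its fields. We evaluate it on $A$ by means of the natural map $A\to F_P^\times$.
\end{defin}

For homomorphisms $f$ and $g$ from a group to ordered abelian groups, write $f\sim g$ if they have the same sign (positive, zero or negative) at every element. The link between $\Sigma$ and valuations is due to Bieri and Strebel \cite{bsgeom}; see also \cite[Section 8]{bg}. We need only a version that records signs, and this follows directly from (V2).

\begin{lemma}\label{signs}
Let $\pi:B\to A$ be a homomorphism of finitely generated abelian groups with finite cokernel, let $B$ act on $M$ through $\pi$, and let $\chi\in B^*$. Then $\chi\notin\Sigma_B(M)$ if and only if $v\circ\pi\sim\chi$ for some valuation $v$ of $M$.
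\end{lemma}

\begin{proof}
Let $\rho_P:\mathbb ZB\to F_P$ be the map induced by $\pi$. If a valuation $v$ on $F_P$ satisfies $v\circ\pi\sim\chi$, then $v$ is positive on $\rho_P(I_\chi)$. So $1+I_\chi$ misses $\ker\rho_P$, which contains $\Ann_{\mathbb ZB}(M)$. Hence $\chi\notin\Sigma_B(M)$.

Now let $\chi\notin\Sigma_B(M)$. Suppose that each $\ker\rho_P$ contained an element of $1+I_\chi$. The product of these elements would map into the radical of $\Ann_{\mathbb ZA}(M)$, so a power of it would be an element of $1+I_\chi$ annihilating $M$. Hence, for some $P$, we have $-1\notin\rho_P(I_\chi)$. Then $\rho_P(I_\chi)$ is a proper ideal of the ring spanned by the $\rho_P(b)$ with $\chi(b)\ge0$. By (V2), there is a valuation $v$ on $F_P$ with $v(\pi(b))\ge0$ when $\chi(b)\ge0$ and $v(\pi(b))>0$ when $\chi(b)>0$. Applying this to both $b$ and $b^{-1}$ gives $v\circ\pi\sim\chi$.
\end{proof}

The next bound is in \cite[Proposition 4.6]{groves}, where it is deduced from the theorem on tensor squares; related bounds are in \cite{gw}. We keep the idea of taking two independent copies, but obtain the bound directly from tameness.

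\begin{prop}\label{half}
If $M$ is tame, then each field $F$ of $M$ has transcendence degree at most $\rank(A)/2$ over its prime field $K$.
\end{prop}

\begin{proof}
Let $d$ be the transcendence degree, and suppose that $2d>\rank(A)$. Let $\Omega$ be an algebraic closure of the rational function field $K(y_1,\dots,y_d,z_1,\dots,z_d)$. Choose embeddings $\sigma,\tau:F\to\Omega$ taking a transcendence basis of $F$ to the $y_i$ and to the $z_i$ respectively.

The elements $\sigma(a)\tau(a)$, for $a\in A$, form a homomorphic image of $A$. So the field $E$ that they generate has transcendence degree at most $\rank(A)$. If every $\sigma(a)$ were algebraic over $E$, then so would be every $\tau(a)$, and hence all of the $y_i$ and $z_i$. This is impossible, and so some $\sigma(a_0)$ is transcendental over $E$.

By (V3), there is a real-valued valuation $u$ on $\Omega$ that is zero on $E^\times$ and non-zero at $\sigma(a_0)$. Then $u\circ\sigma$ and $u\circ\tau$ are valuations of $M$ which give characters $\chi$ and $-\chi$ of $A$, with $\chi\ne0$. By Lemma \ref{signs}, with $\pi$ the identity, neither belongs to $\Sigma_A(M)$. This contradicts tameness.
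\end{proof}

The last result of this section is a weak substitute for the polyhedrality theorem of \cite{bg}. The argument is essentially Bergman's \cite{bergman}, with a step added to allow for the $p$-adic valuations on $\mathbb Q$.

\begin{prop}\label{finite}
Let $F$ be a field of $M$, of transcendence degree $d$ over its prime field $K$. There are finitely many subgroups $U$ of $A$, each with $\rank(A/U)\le d+1$, such that every valuation on $F$ vanishes on one of them. In positive characteristic, $d+1$ may be replaced by $d$.
\end{prop}

\begin{proof}
Let $X$ be a basis of a free abelian subgroup of finite index in $A$. Each subset $J$ of $X$ with $d+1$ elements has algebraically dependent images in $F$. So, for each such $J$, fix a relation $\sum c_aa=0$ holding in $F$, where $a$ runs over a non-empty finite subset of $\langle J\rangle$ and each $c_a\in K^\times$.

Let $v$ be a valuation on $F$. By (V1), each relation has two terms of equal value. Dividing one by the other, we obtain
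$$1\ne h_J\in\langle J\rangle\quad\text{and}\quad q_J\in K^\times\quad\text{with}\quad v(h_J)=v(q_J).$$
There are only finitely many possibilities for the family of pairs $(h_J,q_J)$, whatever $v$ may be. Let $H$ be the subgroup generated by the $h_J$. Any $d+1$ elements of $X$ are dependent modulo $H$, and so $\rank(A/H)\le d$.

If every $v(q_J)$ is zero, take $U=H$. This always happens in positive characteristic, since $K^\times$ is then finite.

Otherwise $K=\mathbb Q$, and there is a prime $p$ with $v(p)>0$ and $v(q)=\ord_p(q)\,v(p)$ for all $q\in\mathbb Q^\times$. As some $\ord_p(q_J)$ is non-zero, there are only finitely many possibilities for $p$. On $H$ we have $v(h)=\theta(h)\,v(p)$, where $\theta:H\to\mathbb Z$ is a homomorphism with $\theta(h_J)=\ord_p(q_J)$ for all $J$. Take $U=\ker\theta$. It is determined by $p$ and the pairs $(h_J,q_J)$, and $\rank(A/U)\le d+1$.
\end{proof}

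\section{Proof of Theorem A}

Write $M_i$ for the $\mathbb ZA_i$-module $G_i'$. It is finitely generated, and it is tame by Theorem \ref{bs}. Given a virtual subdirect product $S$, let $B$ be its image in $A_1\times\dots\times A_n$ and let $\pi_i:B\to A_i$ be the projections. Each $\pi_i$ has finite cokernel.

\begin{lemma}\label{opposite}
Suppose that the virtual subdirect product $S$ is not finitely presented. Then there are a non-zero $\chi\in B^*$, indices $i\ne j$, and valuations $v$ of $M_i$ and $w$ of $M_j$ such that
$$v\circ\pi_i\sim\chi\quad\text{and}\quad w\circ\pi_j\sim-\chi.$$
\end{lemma}

\begin{proof}
The group $S$ is an extension of $L=S\cap G'$ by $B$, and $L$ is a $\mathbb ZB$-submodule of $M_1\oplus\dots\oplus M_n$. Each $M_i$ is finitely generated over the Noetherian ring $\mathbb ZB$, because $\pi_i$ has finite cokernel. So $L$ is a finitely generated module and $S$ is a finitely generated group.

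By Theorem \ref{bs}, there is a non-zero $\chi\in B^*$ with neither $\chi$ nor $-\chi$ in $\Sigma_B(L)$. Multiplying annihilators shows that $\bigcap_i\Sigma_B(M_i)\subseteq\Sigma_B(L)$. So $\chi\notin\Sigma_B(M_i)$ and $-\chi\notin\Sigma_B(M_j)$ for some $i$ and $j$, and Lemma \ref{signs} supplies $v$ and $w$.

Suppose that $i=j$. Since $v\circ\pi_i\sim\chi$, the character $\chi$ vanishes on $\ker\pi_i$. Thus $\chi=\psi\circ\pi_i$ for some non-zero $\psi\in A_i^*$. Every element of $A_i$ has a positive power in $\pi_i(B)$, and so $v\sim\psi$ and $w\sim-\psi$ on all of $A_i$. By Lemma \ref{signs}, this contradicts the tameness of $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $e=m/2+1$ in case (1) and $e=m/2$ in case (2), so that $2e\le k$. In case (2), every field of every $M_i$ has positive characteristic. So, in either case, Propositions \ref{half} and \ref{finite} give a finite set $\mathcal U_i$ of subgroups $U$ of $A_i$, each with $\rank(A_i/U)\le e$, such that every valuation of $M_i$ vanishes on a member of $\mathcal U_i$.

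Consider the finitely many rational subspaces
$$(A_i/U\times A_j/V)^*\subseteq G^*\qquad(i\ne j,\ U\in\mathcal U_i,\ V\in\mathcal U_j).$$
Each has dimension at most $k$. Let $Z$ be the set of points of $\mathcal G_k^*$ which meet at least one of them non-trivially. By Lemma \ref{grass}, it is a proper subvariety of $\mathcal G_k^*$ of smaller dimension.

Let $S$ be a virtual subdirect product of rank $k$ with $S^\circ\notin Z$, and suppose that it is not finitely presented. Take $\chi,i,j,v,w$ from Lemma \ref{opposite}. Choose $U\in\mathcal U_i$ on which $v$ vanishes and $V\in\mathcal U_j$ on which $w$ vanishes. Since $S^\circ\notin Z$, no non-zero character of $A_i/U\times A_j/V$ vanishes on the image of $B$. So this image has finite index, say $t$.

As $\chi\ne0$, there is an $a\in A_i$ with $v(a)\ne0$. Choose $b\in B$ with image $(a^tU,V)$. Then $v(\pi_i(b))=t\,v(a)\ne0$, so $\chi(b)\ne0$. But $w(\pi_j(b))=0$, so $\chi(b)=0$. This contradiction completes the proof.
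\end{proof}

\noindent{\bf Remark.} Let $e_i$ be the integer part of $\rank(A_i)/2$, increased by $1$ if $G_i'$ does not have finite exponent. Besides the standing assumption $k\ge m$, the proof needs only that $k\ge e_i+e_j$ whenever $i\ne j$. In particular, $k\ge m+1$ suffices when $m$ is odd. The same rounding could be made in Groves's argument. That argument also gives a necessary and sufficient condition for an individual $S$ to be finitely presented \cite[Lemma 5.5]{groves}, on which his Theorem B depends. Theorem A does not require that condition, and we have not reproved it.

\end{document}
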